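\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Drift estimation for fractional interacting particle systems:\\
a short proof of consistency and asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contrast estimator introduced by Amorino, Puel and Shevchenko
for the drift of a discretely observed particle system with fractional noise,
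and give an elementary proof of its strong consistency and asymptotic
normality. In the rough regime, averaging over the particles reduces the
problem to the mean of a Riemann sum, which we compute by rescaling time. The
argument uses no stochastic sewing, no Malliavin calculus, and no derivative
of the drift in space or in measure. It also gives more than the original
theorem: Lipschitz drifts suffice, the number of particles may grow faster in
the rough regime, and every Hurst parameter $H\neq1/2$ is covered, including
$H\leq1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Interacting particle systems describe large populations in which each
individual responds to the state of the whole group. Fractional noise adds
memory to such models, at the price of the martingale methods on which
inference for diffusions usually rests. This paper concerns the system
\begin{equation}\label{eq:ips}
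\mathrm{d}X^{i,N}_t=b(\theta_0,X^{i,N}_t,\mu^N_t)\dd t+\sigma\dd B^i_t,
\qquad X_0^{i,N}=X_0^i,\qquad
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}.
\end{equation}
Here $\sigma>0$, the $(B^i_t)_{t\ge0}$, $i\ge1$, are independent fractional
Brownian motions (fBm) with Hurst parameter $H$, and the $X_0^i$ are i.i.d.\
real variables with law $\mu_0$, independent of the noise. The unknown
$\theta_0$ is an interior point of a compact set $\Theta\subset\R$. It is to be
estimated from the positions of the $N$ particles at the times $kT/n$,
$0\le k\le n$, with $T$ fixed and $N,n\to\infty$.

For Brownian noise this problem was solved in~\cite{AHPP}. With fractional
noise and continuous observations, it was studied in~\cite{ANS} for
interacting particles and in~\cite{Marie,ACM} for independent ones. For one
long trajectory observed in discrete time, Neuenkirch and Tindel~\cite{NT}
proposed a corrected least squares contrast. Amorino, Puel and
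Shevchenko~\cite{APS} adapted that contrast to~\eqref{eq:ips}. Their main
result \cite[Theorems 3.9, 3.12 and 3.16]{APS} is that the resulting estimator
is strongly consistent and asymptotically normal for
$H\in(\frac14,\frac12)\cup(\frac12,1)$. Theirs is the only proof we know of.
For $H<\frac12$ it constructs a measure-dependent Stratonovich integral with
the stochastic sewing lemma of~\cite{MP}. It then bounds the bias through
Taylor expansions in space and in measure, Wiener chaos decompositions, and
Malliavin derivatives of order up to three.

We prove the same result without these steps, using three observations.
First, for $H<\frac12$ the Riemann sums in the contrast need not converge.
The triangle inequality bounds them by $n^{1-H}$, so their average over the
particles fluctuates by $n^{1-H}N^{-1/2}$ at most. This is already negligible
against the scale $n^{3/2-2H}N^{-1/2}$ of the central limit theorem, and only
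their mean remains. Second, self-similarity couples the positions of the limit
particle at different times $t$ so that they are Lipschitz in $t^H$. The cost
of freezing the integrand on each grid interval then telescopes, and the mean
can be read off from the covariance of fBm. Third, the estimator is an
approximate zero of the contrast, so a first-order expansion gives its limit
law.

Several ingredients come from earlier work. The decomposition of the contrast
and the use of Young's inequality for $H>\frac12$ follow~\cite{NT,APS}. The
paper~\cite{APS} also exploits the fact that laws are more regular than paths,
and it splits one remainder into a coupling error, a fluctuation and a mean.
We apply that splitting to the whole drift part of the contrast. The particle
coupling is Sznitman's~\cite{Szn}. Rescaling time is a familiar device in
small-time expansions~\cite{BC}, and expansions around a positive time appear
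in~\cite{DN} for $H>\frac12$. Cancellation in symmetric Riemann sums is studied
in~\cite{GNRV,BNN}. For independent particles and $H>\frac13$, the mean of the
pathwise integral is given by a Malliavin calculus formula in~\cite{ACM}. Our
last step is the argument of Pakes and Pollard~\cite{PP} for approximate zeros.

Section~\ref{sec:model} gives the assumptions and compares them with those
of~\cite{APS}. Section~\ref{sec:main} states the results and
Section~\ref{sec:proofs} proves them. The appendix lists the textbook facts we
use and treats the quadratic variation of the noise. Throughout, $H$ and
$\sigma$ are known. We do not discuss the extension
in~\cite[Section 3.4]{APS}, where they are estimated too.

\subsection*{Notations}

The constant $c$ may change from line to line. It may depend on the model and
on fixed exponents, but not on $N$, $n$, $\theta$ or time. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
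\[
\alpha=T/n,\qquad t_k=k\alpha,\qquad I_k=[t_k,t_{k+1}],\qquad
\Delta_kY=Y_{t_{k+1}}-Y_{t_k}.
\]
Sums over $k$ run from $0$ to $n-1$. Limits are taken along any deterministic
sequence of pairs $(N,n)$ with $N\to\infty$ and $n\to\infty$. Each pair occurs
finitely often, so in Borel--Cantelli arguments we sum over distinct pairs.

The space $\R^N$ carries the \emph{normalized} scalar product
$\langle x,y\rangle=\frac1N\sum_ix_iy_i$, with norm $|x|$. We set
$X=(X^{i,N})_{i\le N}$ and $B=(B^i)_{i\le N}$. Let $W_q$ be the Wasserstein
distance of order $q$, and let $\Lip$ be the space of functions
$f:\R\times\mathcal P_2(\R)\to\R$ with finite norm
\[
\|f\|_{\Lip}=|f(0,\delta_0)|
+\sup_{(x,\mu)\neq(y,\nu)}\frac{|f(x,\mu)-f(y,\nu)|}{|x-y|+W_2(\mu,\nu)}.
\]
We abbreviate
\[
b_\theta=b(\theta,\cdot,\cdot),\qquad D_\theta=b_\theta-b_{\theta_0},\qquad
f[t]=\big(f(X^{i,N}_t,\mu^N_t)\big)_{i\le N}\in\R^N.
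\]

\section{Model and Assumptions}\label{sec:model}

Fix $H\in(0,1)\setminus\{\frac12\}$. In our notation the contrast
of~\cite{APS} reads
\[
Q_n^N(\theta)=\frac1\alpha\sum_k
\Big(|\Delta_kX-\alpha\hat b_k(\theta)|^2-\sigma^2\alpha^{2H}\Big),
\qquad
\hat b_k(\theta)=
\begin{cases}
b_\theta[t_k],&H>\frac12,\\[1mm]
\frac12\big(b_\theta[t_k]+b_\theta[t_{k+1}]\big),&H<\frac12.
\end{cases}
\]
The estimator $\theta_n^N$ is any measurable minimizer of $|Q_n^N|^2$ on
$\Theta$.

\begin{assumption}[Moments]\label{A:mom}
All moments of $\mu_0$ are finite.
\end{assumption}

\begin{assumption}[Lipschitz conditions]\label{A:lip}
Let $q=2$ if $H>\frac12$ and $q=1$ if $H<\frac12$. There are constants $C,K$
such that, for all values of the arguments,
\begin{align*}
|b_\theta(x,\mu)-b_\theta(y,\nu)|&\le C\big(|x-y|+W_q(\mu,\nu)\big),\\
|b_\theta(x,\mu)-b_{\theta'}(x,\mu)|&\le
C|\theta-\theta'|\big(1+|x|+W_2(\mu,\delta_0)\big)^K.
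\end{align*}
\end{assumption}

These two assumptions are always in force. Since $W_1\le W_2$, they give
$\sup_\theta\|b_\theta\|_{\Lip}<\infty$. By Picard iteration
(see~\cite{Szn,CDFM}), the system~\eqref{eq:ips} has a unique solution, and so
does the McKean--Vlasov equation
\[
\mathrm{d}\bar X^i_t=b_{\theta_0}(\bar X^i_t,\bar\mu_t)\dd t+\sigma\dd B^i_t,
\qquad \bar X_0^i=X_0^i,\qquad\bar\mu_t=\mathcal L(\bar X^i_t),
\]
among processes with $\E\sup_{t\le T}|\bar X^i_t|^2<\infty$. The pairs
$(\bar X^i,B^i)$ are i.i.d. We put $\bar X=(\bar X^i)_{i\le N}$ and
$\bar f[t]=(f(\bar X^i_t,\bar\mu_t))_{i\le N}$.

For $f\in\Lip$ and $g_t=f(\bar X^1_t,\bar\mu_t)$, define
\begin{equation}\label{eq:J}
J(f)=
\begin{cases}
\displaystyle\E\int_0^Tg_t\dd B^1_t\quad\text{(Young integral)},&H>\frac12,\\[3mm]
\displaystyle\lim_{n\to\infty}
\E\sum_k\frac{g_{t_k}+g_{t_{k+1}}}2\,\Delta_kB^1,&H<\frac12.
\end{cases}
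\end{equation}
Propositions~\ref{P:young} and~\ref{P:mean} show that $J$ is a well-defined
bounded linear form on $\Lip$. The limit of the contrast will be
\[
L(\theta)=\E\int_0^TD_\theta(\bar X^1_t,\bar\mu_t)^2\dd t-2\sigma J(D_\theta).
\]
Consistency requires two more conditions.

\begin{assumption}[Identifiability]\label{A:id}
The only zero of $L$ in $\Theta$ is $\theta_0$.
\end{assumption}

\begin{assumption}[Lower bound on $N$]\label{A:low}
$n^{3-4H}\log^2(n)/N\to0$.
\end{assumption}

The last two conditions are used only for the central limit theorem.

\begin{assumption}[Differentiability and non-degeneracy]\label{A:diff}
There is $\dot b\in\Lip$ with $J(\dot b)\neq0$ and
$\|D_\theta-(\theta-\theta_0)\dot b\|_{\Lip}=o(|\theta-\theta_0|)$ as
$\theta\to\theta_0$.
\end{assumption}

\begin{assumption}[Upper bound on $N$]\label{A:up}
$N/n\to0$ if $H>\frac12$, and $N/n^{3-2H}\to0$ if $H<\frac12$.
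\end{assumption}

\begin{remark}\label{R:compare}
The hypotheses of the corresponding theorems in~\cite{APS} imply ours.
\begin{enumerate}
\item Assumptions~\ref{A:mom} and~\ref{A:low}, and Assumption~\ref{A:lip} with
$q=2$, are made there. For $H<\frac12$, \cite[Assumptions 10 and 11]{APS} also
require a bounded Lions derivative $\partial_\mu b$. For any coupling
$(Y_0,Y_1)$ of $\mu$ and $\nu$, differentiating along $Y_s=(1-s)Y_0+sY_1$ gives
\[
|b_\theta(x,\nu)-b_\theta(x,\mu)|
=\Big|\int_0^1\E\big[\partial_\mu b_\theta(x,\mathcal L(Y_s))(Y_s)\,
(Y_1-Y_0)\big]\dd s\Big|\le c\,\E|Y_1-Y_0|.
\]
This is the condition with $q=1$.

\item For $H<\frac12$, the integral $\int_0^Tg_t\circ\mathrm{d}B^1_t$
of~\cite{APS} is by definition the $L^2$ limit of the sums in~\eqref{eq:J}.
Whenever it is defined, its mean is therefore $J(f)$. So
\cite[Assumptions 3 and 4]{APS}, which are conditions on this mean, are our
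Assumption~\ref{A:id} and the condition $J(\partial_\theta b_{\theta_0})\ne0$.
Our proofs do not use the existence of the integral.

\item Under \cite[Assumption 9]{APS}, $\partial_\theta b_\theta$ and
$\partial^2_\theta b_\theta$ are bounded in $\Lip$. Taylor's formula gives the
expansion in Assumption~\ref{A:diff}, with
$\dot b=\partial_\theta b_{\theta_0}$ and error $O(|\theta-\theta_0|^2)$.

\item For $H>\frac12$, Assumption~\ref{A:up} is \cite[Assumption 6]{APS}. In
the rough case, \cite{APS} requires $N=o(n^{1+2H})$ for
$H\in(\frac13,\frac12)$ and $N=o(n^{1+4H})$ for $H\in(\frac14,\frac13]$. Each
exponent is at most $3-2H$ on its range.
\end{enumerate}
Since $3-4H<3-2H$, Assumptions~\ref{A:low} and~\ref{A:up} are compatible for
every $H\in(0,\frac12)$.
\end{remark}

\section{Main results}\label{sec:main}

Put
\[
e_k(\theta)=\frac1\alpha\int_{I_k}b_{\theta_0}[t]\dd t-\hat b_k(\theta).
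\]
Then $\Delta_kX-\alpha\hat b_k(\theta)=\sigma\Delta_kB+\alpha e_k(\theta)$, and
expanding the square gives
\begin{equation}\label{eq:dec}
Q_n^N(\theta)=\sigma^2V_n^N+M_n^N(\theta),
\end{equation}
where
\[
V_n^N=\frac1\alpha\sum_k\big(|\Delta_kB|^2-\alpha^{2H}\big),\qquad
M_n^N(\theta)=\sum_k\Big(\alpha|e_k(\theta)|^2
+2\sigma\langle e_k(\theta),\Delta_kB\rangle\Big).
\]
The term $V_n^N$ involves only the noise and is treated in Lemma~\ref{L:qv}.
Our task is to compare $M_n^N$ with $L$.

\subsection{Propagation of chaos}

Define $\bar e_k$ and $\bar M_n^N$ by replacing every $b_\theta[t]$ with
$\bar b_\theta[t]$. Then $\bar M_n^N$ is an average of $N$ i.i.d.\ random
functions, whose common mean we call $L_n$.

\begin{proposition}\label{P:chaos}
Let $\varepsilon_N=N^{-1/2}$ if $H<\frac12$ and $\varepsilon_N=N^{-1/6}$ if
$H>\frac12$. For every $p\ge2$,
\[
\Big\|\sup_\Theta|M_n^N-L_n|\Big\|_p\le c\,n^{1-H}\varepsilon_N .
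\]
\end{proposition}

\subsection{Consistency of the estimator}

\subsubsection{The Young case}

For $H>\frac12$, Young's inequality reduces the problem to a fixed grid, where
the factor $n^{1-H}$ does no harm.

\begin{proposition}\label{P:young}
Let $H>\frac12$. Then $|J(f)|\le c\|f\|_{\Lip}$, and
$\sup_\Theta|M_n^N-L|\to0$ almost surely.
\end{proposition}

\subsubsection{The rough case}

The next estimate is the core of the paper. It replaces both the construction
of the stochastic integral and the analysis of the bias.

\begin{proposition}\label{P:mean}
Let $H<\frac12$, $f\in\Lip$ and $g_t=f(\bar X^1_t,\bar\mu_t)$. The limit
$J(f)$ exists and $|J(f)|\le c\|f\|_{\Lip}$. For every probability measure
$\nu$ on $[0,1]$ that is invariant under $x\mapsto1-x$,
\[
\Big|\sum_k\int_{[0,1]}\E\big[g_{t_k+x\alpha}\,\Delta_kB^1\big]\,
\nu(\mathrm{d}x)-J(f)\Big|\le c\,\|f\|_{\Lip}\,\alpha^H .
\]
\end{proposition}

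Lebesgue measure corresponds to the exact drift integral, and
$\nu=\frac12(\delta_0+\delta_1)$ to its trapezoidal approximation. These two
choices lead to the following bound.

\begin{proposition}\label{P:rough}
Let $H<\frac12$. Then $\sup_\Theta|L_n-L|\le cn^{-H}$. Under
Assumption~\ref{A:low}, $\sup_\Theta|M_n^N-L|\to0$ almost surely.
\end{proposition}

Consistency now follows in both regimes at once.

\begin{theorem}\label{T:cons}
Let $H\in(0,1)\setminus\{\frac12\}$. Under
Assumptions~\ref{A:mom}--\ref{A:low}, $\theta_n^N\to\theta_0$ almost surely.
This also holds if $\theta_0$ is a boundary point of $\Theta$.
\end{theorem}

\begin{proof}
By~\eqref{eq:dec}, Lemma~\ref{L:qv} and Proposition~\ref{P:young}
or~\ref{P:rough}, almost surely $Q_n^N\to L$ uniformly. In particular $L$ is
continuous. Since $L(\theta_0)=0$,
\[
|L(\theta_n^N)|\le|Q_n^N(\theta_n^N)|+o(1)\le|Q_n^N(\theta_0)|+o(1)\to0 .
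\]
Every limit point of $\theta_n^N$ in the compact set $\Theta$ is thus a zero
of $L$, and so equals $\theta_0$.
\end{proof}

\subsection{A Central Limit Theorem}

Let $\rho(j)=\frac12(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H})$, and set
\begin{equation}\label{eq:const}
(\gamma_n^2,\kappa_H)=
\begin{cases}
\big(n^{4H-3},\ 2T^{4H-2}\sum_{j\in\mathbb Z}\rho(j)^2\big),&H<\frac34,\\[1mm]
\big(1/\log n,\ \frac9{16}T\big),&H=\frac34,\\[1mm]
\big(1,\ 2T^{4H-2}\frac{H^2(2H-1)}{4H-3}\big),&H>\frac34.
\end{cases}
\end{equation}
We write $v=(N\gamma_n^2)^{-1/2}$. Under Assumption~\ref{A:low}, $v\to0$.

\begin{proposition}\label{P:lin}
Under Assumptions~\ref{A:low}--\ref{A:up}, $L$ is differentiable at $\theta_0$
with $L'(\theta_0)=-2\sigma J(\dot b)$. For any $\Theta$-valued random
variables $\vartheta=\vartheta_n^N$ tending to $\theta_0$ in probability,
\[
Q_n^N(\vartheta)=\sigma^2V_n^N+L'(\theta_0)(\vartheta-\theta_0)
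+o_\P\big(v+|\vartheta-\theta_0|\big).
\]
\end{proposition}

\begin{theorem}\label{T:clt}
Let $H\in(0,1)\setminus\{\frac12\}$. Under
Assumptions~\ref{A:mom}--\ref{A:up},
\[
\sqrt{N\gamma_n^2}\,(\theta_n^N-\theta_0)
\xrightarrow[N,n\to\infty]{\mathcal D}
\mathcal N\Big(0,\frac{\sigma^2\kappa_H}{4J(\dot b)^2}\Big).
\]
\end{theorem}

By Remark~\ref{R:compare}, Theorems~\ref{T:cons} and~\ref{T:clt} contain
\cite[Theorems 3.9, 3.12 and 3.16]{APS}. The variance is written there as
$c_H^2/(4J(\dot b)^2)$, where $\sigma^2c_H^2$ is the variance of the limit law
of $Q_n^N(\theta_0)/v$ \cite[Theorem 3.14]{APS}. By Proposition~\ref{P:lin} and
Lemma~\ref{L:qv}, the latter variance is $\sigma^4\kappa_H$. Thus
$c_H^2=\sigma^2\kappa_H$ and the formulas agree. (In \cite[Lemma A.5]{APS} the
symbol $c_H$ stands for $\kappa_H$ itself.)

\section{Proof of the main results}\label{sec:proofs}

We begin with the usual a priori bounds. The $W_2$ distance between the
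empirical measures of $x,y\in\R^N$ is at most $|x-y|$. Hence
$|f[t]|\le c\|f\|_{\Lip}(1+|X_t|)$ and
$|f[t]-f[s]|\le2\|f\|_{\Lip}|X_t-X_s|$. With
$S=1+|X_0|+\sup_{t\le T}|B_t|$, Gr\"onwall's lemma gives
$\sup_{t\le T}|X_t|\le cS$, and therefore
\begin{equation}\label{eq:apriori}
|f[t]|\le c\|f\|_{\Lip}\,S,\qquad
|f[t]-f[s]|\le c\|f\|_{\Lip}\big(S|t-s|^H+|B_t-B_s|\big).
\end{equation}
By Jensen's inequality, $\|S\|_p\le c$ and $\|B_t-B_s\|_p\le c|t-s|^H$ for all
$p\geq2$. As $W_2(\bar\mu_t,\delta_0)$ is bounded, Gr\"onwall's lemma also
gives $\sup_{t\le T}|\bar X_t|\le cS$, whence
$W_2(\bar\mu_s,\bar\mu_t)\le\|\bar X^1_t-\bar X^1_s\|_2\le c|t-s|^H$.
So~\eqref{eq:apriori} holds for $\bar f$ as well. Taking $N=1$, it holds for a
single limit particle.

\subsection{Proof of propagation of chaos}

\begin{proof}[Proof of Proposition~\ref{P:chaos}]
Let $\bar\mu^N_t$ be the empirical measure of $\bar X_t$. Let $F^N_t$ and $F_t$
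be the distribution functions of $\bar\mu_t^N$ and $\bar\mu_t$. On the line,
$W_1$ is the $L^1$ distance between distribution functions (see~\cite{BL} for
this formula and its use below). By~\eqref{eq:MZ},
\[
\|W_1(\bar\mu^N_t,\bar\mu_t)\|_p
\le\int_\R\|F^N_t(x)-F_t(x)\|_p\dd x
\le\frac c{\sqrt N}\int_\R\big(F_t(1-F_t)\big)^{1/p}\dd x\le\frac c{\sqrt N},
\]
since all moments of $\bar\mu_t$ are bounded in $t$. H\"older's inequality,
applied to a $W_1$-optimal coupling, gives
$W_2(\mu,\nu)\le W_1(\mu,\nu)^{1/3}(W_4(\mu,\delta_0)+W_4(\nu,\delta_0))^{2/3}$.
Thus $\|W_q(\bar\mu^N_t,\bar\mu_t)\|_p\le c\varepsilon_N$ in both regimes.

By Assumption~\ref{A:lip},
\[
\sup_\theta\big|b_\theta[t]-\bar b_\theta[t]\big|
\le c|X_t-\bar X_t|+cW_q(\bar\mu^N_t,\bar\mu_t),\qquad
|X_t-\bar X_t|\le\int_0^t\big|b_{\theta_0}[s]-\bar b_{\theta_0}[s]\big|\dd s .
\]
Gr\"onwall's lemma bounds both left-hand sides by $c\varepsilon_N$ in every
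$L^p$, and the same bound follows for $\sup_\Theta|e_k-\bar e_k|$. Now
\[
|M_n^N-\bar M_n^N|\le\sum_k|e_k-\bar e_k|\,
\big(\alpha|e_k|+\alpha|\bar e_k|+2\sigma|\Delta_kB|\big),
\qquad |e_k|+|\bar e_k|\le cS.
\]
So $\|\sup_\Theta|M_n^N-\bar M_n^N|\|_p\le cn^{1-H}\varepsilon_N$ by H\"older's
inequality.

For a single limit particle, Assumption~\ref{A:lip} gives
$\|\bar e_k(\theta)-\bar e_k(\theta')\|_{2p}\le c|\theta-\theta'|$. Bounding
term by term again,
\[
\|\bar M^1_n(\theta_0)\|_p\le cn^{1-H},\qquad
\|\bar M^1_n(\theta)-\bar M^1_n(\theta')\|_p\le cn^{1-H}|\theta-\theta'| .
\]
By~\eqref{eq:MZ}, the centered average $\bar M_n^N-L_n$ obeys the same bounds
with an extra factor $N^{-1/2}$. Then~\eqref{eq:Kol} gives
$\|\sup_\Theta|\bar M_n^N-L_n|\|_p\le cn^{1-H}N^{-1/2}$.
\end{proof}

\subsection{Proof of the Young case}

\begin{proof}[Proof of Proposition~\ref{P:young}]
Fix $\beta\in(\frac12,H)$, let $[\,\cdot\,]_\beta$ be the $\beta$-H\"older
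seminorm on $[0,T]$, and put
\[
A_N^2=\frac1N\sum_{i=1}^N\big(1+|X_0^i|^2+[B^i]_\beta^2\big).
\]
The summands are i.i.d.\ and integrable, so $\sup_NA_N<\infty$ almost surely.
We have $[B]_\beta\le A_N$. By~\eqref{eq:apriori}, the supremum and the
H\"older seminorm of $t\mapsto f[t]$ are at most $cA_N\|f\|_{\Lip}$. Young's
inequality~\eqref{eq:YL}, on $[0,T]$ and on each $I_k$, yields
\begin{equation}\label{eq:youngsum}
\Big|\int_0^T\!\langle f[t],\mathrm{d}B_t\rangle\Big|
+n^{2\beta-1}\Big|\sum_k\langle f[t_k],\Delta_kB\rangle
-\int_0^T\!\langle f[t],\mathrm{d}B_t\rangle\Big|\le cA_N^2\|f\|_{\Lip}.
\end{equation}
Moreover $e_k(\theta)=e_k(\theta_0)-D_\theta[t_k]$ and
$|e_k(\theta_0)|\le cA_N\alpha^\beta$. Consequently, for all $\theta$,
\begin{equation}\label{eq:youngM}
\Big|M_n^N(\theta)-\int_0^T|D_\theta[t]|^2\dd t
+2\sigma\int_0^T\langle D_\theta[t],\mathrm{d}B_t\rangle\Big|
\le cA_N^2\,n^{1-2\beta}.
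\end{equation}
Both estimates also hold for a single limit particle. Taking expectations
there gives $|J(f)|\le c\|f\|_{\Lip}$ and
$\sup_\Theta|L_n-L|\le cn^{1-2\beta}$. Now apply~\eqref{eq:youngM} to two grids,
of sizes $m\le n$:
\[
\sup_\Theta|M_n^N-L|\le cA_N^2\,m^{1-2\beta}+\sup_\Theta|M_m^N-L_m| .
\]
For fixed $m$, the last term tends to $0$ almost surely as $N\to\infty$, by
Proposition~\ref{P:chaos} with $p>6$ and the Borel--Cantelli lemma. Let
$N,n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof for the rough case}

\begin{proof}[Proof of Proposition~\ref{P:mean}]
Only one particle is involved, so we drop its index. We may assume
$\|f\|_{\Lip}\le1$. All constants in $O(\cdot)$ are uniform.

\medskip\noindent
\emph{Step 1: rescaling time.}
For $t\in(0,T]$ and a continuous path $w$, let $z=z^t(w)$ solve
\begin{equation}\label{eq:scaled}
z_r=X_0+t\int_0^rb_{\theta_0}(z_s,\bar\mu_{ts})\dd s+\sigma t^Hw_r,
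\qquad r\in[0,1].
\end{equation}
For $w=t^{-H}B_{t\,\cdot}$ the solution is $(\bar X_{tr})_{r\le1}$. This $w$ is
again an fBm on $[0,\infty)$, independent of $X_0$. Hence $z^t_r(B)$ has law
$\bar\mu_{tr}$, and the variable $G_t=f(z^t_1(B),\bar\mu_t)$ satisfies
\begin{equation}\label{eq:law}
\E[g_tB_s]=t^H\,\E[G_tB_{s/t}],\qquad s\ge0 .
\end{equation}
For $t,u\in(0,T]$, let $y_r=\|z^t_r(B)-z^u_r(B)\|_2$. Then
$W_2(\bar\mu_{tr},\bar\mu_{ur})\le y_r$, so~\eqref{eq:scaled} gives
\[
y_r\le c|t-u|+\sigma|t^H-u^H|+c\int_0^ry_s\dd s .
\]
Since $|t-u|\le c|t^H-u^H|$ on $[0,T]$, Gr\"onwall's lemma yields
\begin{equation}\label{eq:G}
\|G_t-G_u\|_2\le2y_1\le c\,|t^H-u^H| .
\end{equation}

\medskip\noindent
\emph{Step 2: covariance with a short increment.}
We claim that there are numbers $a_u,d_u$, bounded uniformly in $u\in(0,T]$,
such that
\begin{equation}\label{eq:local}
\E\big[G_u(B_{1+\eta}-B_1)\big]=a_u|\eta|^{2H}+d_u\eta+O(|\eta|^{1+2H}),
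\qquad|\eta|\le1 .
\end{equation}
Identify a continuous path $h$ with the element $(h_1,h)$ of
$\R\times L^1(0,1)$, whose norm is $\|h\|_*=|h_1|+\int_0^1|h_r|\dd r$.
Gr\"onwall's lemma in~\eqref{eq:scaled} gives
$|z_1^u(w+h)-z_1^u(w)|\le c\|h\|_*$.

Let $\xi\ne0$ be a finite linear combination of values of $B$, and put
$h^\xi_r=\E[B_r\xi]$. The Gaussian process $B'=B-\xi h^\xi/\E[\xi^2]$ is
uncorrelated with $\xi$. So $G_u'=f(z_1^u(B'),\bar\mu_u)$ is independent of
$\xi$, and
\[
|\E[G_u\xi]|=|\E[(G_u-G'_u)\xi]|
\le c\,\E\Big[\frac{|\xi|\,\|h^\xi\|_*}{\E[\xi^2]}\,|\xi|\Big]=c\|h^\xi\|_* .
\]
Thus $h^\xi\mapsto\E[G_u\xi]$ is a well-defined linear form of norm at most
$c$. Extend it by the Hahn--Banach theorem to a form $\ell_u$ on
$\R\times L^1(0,1)$ with the same norm.

For $\xi=B_{1+\eta}-B_1$, the covariance of fBm gives
\[
2h^\xi_r=\big((1+\eta)^{2H}-1\big)-\big(|1-r+\eta|^{2H}-(1-r)^{2H}\big).
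\]
The first bracket is $2H\eta+O(\eta^2)$. The second equals $|\eta|^{2H}$ at
$r=1$. In $L^1(0,1)$ it equals $2H\eta(1-r)^{2H-1}+O(|\eta|^{1+2H})$, because
\[
\int_0^\infty\big||s+\eta|^{2H}-s^{2H}-2H\eta s^{2H-1}\big|\dd s
=|\eta|^{1+2H}\int_0^\infty\big||s\pm1|^{2H}-s^{2H}\mp2Hs^{2H-1}\big|\dd s,
\]
with $\pm$ the sign of $\eta$. The last integral is finite: its integrand is
$O(s^{2H-1})$ at $0$ and $O(s^{2H-2})$ at infinity, and $0<H<\frac12$.
Therefore, in $\R\times L^1(0,1)$,
\[
h^\xi=|\eta|^{2H}\big(-\tfrac12,0\big)
+\eta\big(H,\;H-H(1-\cdot)^{2H-1}\big)+O(|\eta|^{1+2H}).
\]
Applying $\ell_u$ proves~\eqref{eq:local}. It follows that
$d_u=\lim_{\eta\downarrow0}\E[G_u(B_{1+\eta}-B_{1-\eta})]/(2\eta)$, so $d_u$ is
measurable in $u$ by~\eqref{eq:G}.

\medskip\noindent
\emph{Step 3: summing over the grid.}
Let $k\ge1$, $u\in I_k$, $x\in[0,1]$ and $t=(k+x)\alpha$. The variable
$t^H(B_{t_{k+1}/t}-B_{t_k/t})$ has $L^2$ norm $\alpha^H$. By~\eqref{eq:law},
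\eqref{eq:G} and the Cauchy--Schwarz inequality,
\[
\E[g_t\Delta_kB]=t^H\,\E\big[G_u(B_{t_{k+1}/t}-B_{t_k/t})\big]
+O\big(\alpha^H(t_{k+1}^H-t_k^H)\big).
\]
Use~\eqref{eq:local} with $\eta=\frac{1-x}{k+x}$ and with
$\eta=-\frac{x}{k+x}$. The first term on the right becomes
\[
\alpha^H\Big(a_u(k+x)^{-H}\big[(1-x)^{2H}-x^{2H}\big]
+d_u(k+x)^{H-1}+O(k^{-1-H})\Big).
\]
Within the same error we may replace $(k+x)^{-H}$ by $k^{-H}$, and
$(k+x)^{H-1}$ by $(u/\alpha)^{H-1}$, since $k^{H-2}\le k^{-1-H}$. The square
bracket changes sign under $x\mapsto1-x$, so its $\nu$-integral is zero.
Integrating in $x$ and averaging over $u\in I_k$, we get
\[
\int_{[0,1]}\E[g_{t_k+x\alpha}\Delta_kB]\,\nu(\mathrm{d}x)
=\int_{I_k}d_u\,u^{H-1}\dd u
+O\Big(\alpha^H\big(k^{-1-H}+t_{k+1}^H-t_k^H\big)\Big).
\]
These errors sum to $O(\alpha^H)$. For $k=0$ both integrals are $O(\alpha^H)$,
since $\|g_t\|_2$ and $d_u$ are bounded. The sum in the statement is therefore
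$\int_0^Td_u\,u^{H-1}\dd u+O(\alpha^H)$. Taking
$\nu=\frac12(\delta_0+\delta_1)$ shows that $J(f)$ exists and equals this
integral, so $|J(f)|\le c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rough}]
To compute $L_n=\E\bar M^1_n$, take $N=1$. By~\eqref{eq:apriori},
$\|\bar e_k(\theta)+\bar D_\theta[t]\|_2\le c\alpha^H$ for $t\in I_k$. Hence
\[
\sum_k\alpha\,\E[\bar e_k(\theta)^2]
=\E\int_0^T\bar D_\theta[t]^2\dd t+O(\alpha^H).
\]
Apply Proposition~\ref{P:mean} to $b_{\theta_0}$ with Lebesgue measure, and to
$b_\theta$ with $\frac12(\delta_0+\delta_1)$:
\[
\sum_k\E[\bar e_k(\theta)\Delta_kB^1]=J(b_{\theta_0})-J(b_\theta)+O(\alpha^H)
=-J(D_\theta)+O(\alpha^H).
\]
Both errors are uniform in $\theta$, which proves the first claim.

Under Assumption~\ref{A:low}, eventually $n\le n^{3-4H}\le N$. Then
$n^{1-H}N^{-1/2}\le N^{-\delta}$ with $\delta=\frac12-\frac{1-H}{3-4H}>0$, and
each $N$ is paired with at most $N$ values of $n$. Proposition~\ref{P:chaos}
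with $p>2/\delta$ and the Borel--Cantelli lemma give
$\sup_\Theta|M_n^N-L_n|\to0$ almost surely.
\end{proof}

\subsection{Proof of the CLT}

\begin{proof}[Proof of Proposition~\ref{P:lin}]
By Assumption~\ref{A:diff}, $\|D_\theta\|_{\Lip}=O(|\theta-\theta_0|)$, so the
first term of $L$ is $O(|\theta-\theta_0|^2)$. As $J$ is linear and bounded,
$L'(\theta_0)=-2\sigma J(\dot b)$. By~\eqref{eq:dec}, it remains to expand
$M_n^N$.

Let $H<\frac12$. Propositions~\ref{P:chaos} and~\ref{P:rough} give
\[
v^{-1}\Big\|\sup_\Theta|M_n^N-L|\Big\|_2
\le c\,n^{H-1/2}+c\,\big(N/n^{3-2H}\big)^{1/2}\to0 .
\]
So $M_n^N(\vartheta)=L(\vartheta)+o_\P(v)$, and the claim follows from the
differentiability of $L$.

Let $H>\frac12$. By~\eqref{eq:apriori}, $\|e_k(\theta_0)\|_2\le c\alpha^H$, so
$\E|M_n^N(\theta_0)|\le cn^{1-2H}$. For $n\ge3$ we have
$\gamma_n^2\le n^{4H-3}$, so $n^{1-2H}/v\le(N/n)^{1/2}\to0$. Thus
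$M_n^N(\theta_0)=o_\P(v)$. Next,
\[
M_n^N(\theta)-M_n^N(\theta_0)=\sum_k\alpha|D_\theta[t_k]|^2+\Lambda_n^N(D_\theta),
\quad
\Lambda_n^N(f)=-2\sum_k\langle f[t_k],\alpha e_k(\theta_0)+\sigma\Delta_kB\rangle .
\]
By~\eqref{eq:apriori} and~\eqref{eq:youngsum}, the first sum is at most
$cA_N^2\|D_\theta\|_{\Lip}^2$ and the linear form $\Lambda_n^N$ has norm at most
$cA_N^2$. So Assumption~\ref{A:diff} provides a deterministic function
$\omega$, with $\omega(\theta)\to0$ as $\theta\to\theta_0$, such that
\begin{equation}\label{eq:slope}
\Big|\frac{M_n^N(\theta)-M_n^N(\theta_0)}{\theta-\theta_0}
-\Lambda_n^N(\dot b)\Big|\le A_N^2\,\omega(\theta),\qquad\theta\ne\theta_0 .
\end{equation}
By Proposition~\ref{P:young}, the quotient tends to
$L(\theta)/(\theta-\theta_0)$ almost surely. Letting $N,n\to\infty$ and then
$\theta\to\theta_0$ shows that $\Lambda_n^N(\dot b)\to L'(\theta_0)$ almost
surely. Now~\eqref{eq:slope} at $\theta=\vartheta$ gives the claim.
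\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:clt}]
By Lemma~\ref{L:qv}, $V_n^N=O_\P(v)$. Since $\theta_0$ is an interior point,
$\vartheta=\theta_0-\sigma^2V_n^N/L'(\theta_0)$ lies in $\Theta$ with
probability tending to one. Redefine it as $\theta_0$ otherwise.
Proposition~\ref{P:lin} gives $Q_n^N(\vartheta)=o_\P(v)$, so
$Q_n^N(\theta_n^N)=o_\P(v)$ by minimality. By Theorem~\ref{T:cons}, the same
proposition applies to $\theta_n^N$, and yields
\[
\big(L'(\theta_0)+o_\P(1)\big)(\theta_n^N-\theta_0)=-\sigma^2V_n^N+o_\P(v).
\]
Hence
\[
\theta_n^N-\theta_0=\frac{\sigma}{2J(\dot b)}\,V_n^N+o_\P(v),
\]
and Lemma~\ref{L:qv} with Slutsky's lemma completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary results}

We use three textbook inequalities. Let $p\ge2$.

\emph{Marcinkiewicz--Zygmund inequality.} For i.i.d.\ real variables
$Y_i\in L^p$,
\begin{equation}\label{eq:MZ}
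\Big\|\frac1N\sum_{i=1}^N(Y_i-\E Y_i)\Big\|_p\le cN^{-1/2}\|Y_1-\E Y_1\|_p .
\end{equation}

\emph{Kolmogorov's chaining bound.} If a continuous process $Z$ on $\Theta$
satisfies $\|Z(\theta_0)\|_p\le a$ and
$\|Z(\theta)-Z(\theta')\|_p\le a|\theta-\theta'|$, then
\begin{equation}\label{eq:Kol}
\Big\|\sup_\Theta|Z|\Big\|_p\le ca .
\end{equation}
Indeed, linear interpolation extends $Z$ to the convex hull of $\Theta$ with
the same bounds. The largest dyadic increment of level $j$ then has $L^p$ norm
at most $ca2^{j/p-j}$, which is summable.

\emph{Young's inequality} \cite{Young,FH}. If $y,z$ are $\beta$-H\"older paths
in a Euclidean space and $\beta>\frac12$, then
\begin{equation}\label{eq:YL}
\Big|\int_s^t\langle y_r-y_s,\mathrm{d}z_r\rangle\Big|
\le c\,[y]_\beta[z]_\beta\,|t-s|^{2\beta},
\end{equation}
where $c$ depends only on $\beta$.

\subsection{The quadratic variation of the noise}

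The computations below are classical. For the $L^2$ rate when $H>\frac34$,
see~\cite{BN}.

\begin{lemma}\label{L:qv}
We have $V_n^N/v\to\mathcal N(0,\kappa_H)$ in law. Under
Assumption~\ref{A:low}, $V_n^N\to0$ almost surely.
\end{lemma}

\begin{proof}
The variable $V_n^N$ is the average of the i.i.d.\ centered variables
$U_n^i=\alpha^{-1}\sum_k((\Delta_kB^i)^2-\alpha^{2H})$. Their variance is
\[
s_n^2=2\alpha^{4H-2}\sum_{|j|<n}(n-|j|)\rho(j)^2 .
\]
Since $\rho(j)\sim H(2H-1)|j|^{2H-2}$, we get $\gamma_n^2s_n^2\to\kappa_H$ with
the constants in~\eqref{eq:const}.

A centered quadratic form $U$ in a centered Gaussian vector can be written as
$\sum_j\lambda_j(\zeta_j^2-1)$, with independent standard normal $\zeta_j$. Its
variance is $s^2=2\sum_j\lambda_j^2$. As
$\E e^{t(\zeta_1^2-1)}\le e^{2t^2}$ for $|t|\le\frac14$,
\begin{equation}\label{eq:mgf}
\E e^{tU}\le e^{t^2s^2}\quad\text{for }|t|s\le\tfrac14,
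\qquad\text{and hence}\qquad\|U\|_p\le cs .
\end{equation}
With $p=4$, Lyapunov's central limit theorem gives the first claim.

Let $H\le\frac34$ and $\varepsilon>0$. Then $s_n\to\infty$, so for large $n$ we
may take $t=\pm\varepsilon/(2s_n^2)$ in~\eqref{eq:mgf}. Chernoff's bound gives
\[
\P(|V_n^N|>\varepsilon)\le2\exp\big(-N\varepsilon^2/(4s_n^2)\big).
\]
We have $s_n^2\le cn^{3-4H}\log n$, which implies $s_n^2\log(Nn)/N\to0$. Indeed,
for $N\le n^8$ this follows from Assumption~\ref{A:low}, and for $N>n^8$ from
$s_n^2\le c\sqrt N$. The probability is therefore eventually at most
$(Nn)^{-2}$, which is summable over all pairs.

Let $H>\frac34$. The kernel $\varphi(s,t)=H(2H-1)|t-s|^{2H-2}$ then lies in
$L^2([0,T]^2)$. Let $P_{n,m}$ be the orthogonal projection that averages over
the rectangles formed by the grids of sizes $n$ and $m$. The covariance of two
increments of fBm is the integral of $\varphi$ over the corresponding
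rectangle, so
\[
\E[U^1_nU^1_m]=2\|P_{n,m}\varphi\|_{L^2}^2
=2\|\varphi\|_{L^2}^2-2\|\varphi-P_{n,m}\varphi\|_{L^2}^2 .
\]
Let $m\ge n$. The rectangles that meet $\{|t-s|\le\alpha\}$ lie in
$\{|t-s|\le3\alpha\}$. On the others, $\varphi$ oscillates by at most
$c\alpha|t-s|^{2H-3}$. Therefore
\[
\|U_n^1-U_m^1\|_2^2\le4\|\varphi-P_{n,m}\varphi\|_{L^2}^2
\le c\int_0^{3\alpha}r^{4H-4}\dd r+c\alpha^2\int_\alpha^\infty r^{4H-6}\dd r
\le cn^{3-4H}.
\]
By~\eqref{eq:mgf}, the $U_n^i$ converge to i.i.d.\ centered limits
$U^i_\infty$, with $\|U^i_n-U^i_\infty\|_p\le cn^{3/2-2H}$ for every $p$. The
average $V^N_\infty$ of these limits tends to $0$ almost surely by the law of
large numbers. Finally, \eqref{eq:MZ} gives
$\E|V_n^N-V_\infty^N|^p\le c(Nn^{4H-3})^{-p/2}$. For large $p$ this is summable
over all pairs, so $V_n^N-V_\infty^N\to0$ almost surely.
\end{proof}

\end{document}
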